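\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Lb}{\mathbb L}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Dirichlet decomposition for time-dependent
functionals of divergence form diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:}
Let $(X,P_{s,x})$ be the diffusion generated by a uniformly elliptic
divergence form operator with measurable coefficients, and let
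$u\in\Lb_2(0,T;H^1_\varrho)$ have its time derivative in
$\Lb_2(0,T;H^{-1}_\varrho)$. We give a short proof of Klimsiak's theorem on
the decomposition of $u(t,X_t)$ into a martingale and a process of zero
quadratic variation. The assertions about quasi-every starting point are
obtained from estimates for one diffusion started at time $-1$. One of the
four parts of the theorem is false as printed. We give a counterexample, and
prove that part under the hypothesis which the original argument uses.}

\section{Introduction}

This paper concerns the additive functional
$X^u_{r,t}=u(t,X_t)-u(r,X_r)$ of the diffusion generated by
\[
L_t=\tfrac12\dv(a\nabla)+b\cdot\nabla .
\]
The coefficients are bounded and measurable on $Q_T=[0,T]\times\R^d$, and $a$
is symmetric with $a\ge\lambda\,\mathrm{Id}$ for some $\lambda>0$. The function
$u$ belongs to the energy space
\[
\WW_\varrho=\{u\in\Lb_2(0,T;H^1_\varrho):\
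\partial_tu\in\Lb_2(0,T;H^{-1}_\varrho)\},
\]
so it need not be continuous. The question is whether $X^u$ is a Dirichlet
process in F\"ollmer's sense \cite{Fo} under the measures $P_{s,x}$.

When nothing depends on time, Fukushima's decomposition \cite{FOT} splits $X^u$
into a martingale and a functional of zero energy. The quadratic variation
under a fixed starting point is studied in \cite{DMS,FP,R01}. For
time-dependent $u$, Lyons and Zheng \cite{LZ90} gave a criterion for the
Dirichlet property, and Lejay \cite{Le} treated functions with more integrable
derivatives. Stoica \cite{St} and Rozkosz \cite{R05} represented divergence
terms by forward-backward integrals, building on \cite{LZ88}. Quasi-continuous
versions of functions in the energy space are constructed in \cite{Os,Pi}.

The general result is due to Klimsiak \cite[Theorem 4.3]{K}, whose proof is the
only one known to us. All references to \cite{K} are to the arXiv version. That
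proof first constructs the forward-backward integral up to the starting time,
where the transition density $p$ is singular. It uses a weighted bound for
$|\nabla p|^2/p$ near the pole, the equivalence of two capacities, Choquet's
theorem, the strong Markov property at hitting times, and a selection of
versions independent of the starting point.

We keep the approximation of $u$ used in \cite{K}, but avoid the pole by
starting the diffusion earlier. Extend the coefficients to $t\ge-1$. Under
$P_{-1,0}$ the density is harmless on the whole of $[0,T]$, and the required
estimates follow from Doob's inequality. A short lemma then transfers them to
quasi-every $(s,x)$. In this way we obtain parts (i), (ii) and (iv) of
\cite[Theorem 4.3]{K} in full, with none of the five tools above. In (iv) we
even get almost sure convergence.

Part (iii) cannot be proved as printed. It states that $X^u$ is a Dirichlet
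process on the closed interval $[s,T]$ for quasi-every $(s,x)$ whenever
\begin{equation}\label{printed}
\partial_tu\in\Lb_{2,\varrho}(Q_T)+\Lb_2(0,T;W^{-1}_{\kappa,\varrho})
\quad\text{for some }\kappa>2 .
\end{equation}
We show that this fails for one-dimensional Brownian motion. The argument in
\cite{K} appeals at this point to \cite[Proposition 3.9]{K}, whose hypothesis
is different: the field $\bar f$ in $(\partial_t+L_t)u=f^0+\dv\bar f$ must lie
in $\Lb_{\kappa,\varrho}(Q_T)$. We prove (iii) under that hypothesis. This is
the only change in the theorem.

Section \ref{sec2} contains the transfer lemma and Section \ref{sec3} the
forward-backward integral. The theorem is proved in Section \ref{sec4}, and the
counterexample is given in Section \ref{sec5}. The Appendix states the standard
facts that we use about $p$ and the Cauchy problem, and proves one estimate
needed only for (iii). No result proved in \cite{K} is used. The
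semimartingale criteria of \cite{K} are not discussed.

We use the following notation. The weight is $\varrho(x)=(1+|x|^2)^{-\alpha}$
with $2\alpha>d$, and $f\in\Lb_{\kappa,\varrho}$ means
$f\varrho\in\Lb_\kappa$. The norms of $\Lb_{2,\varrho}(\R^d)$ and
$\Lb_{2,\varrho}(Q_T)$ are $\|\cdot\|_{2,\varrho}$ and
$\|\cdot\|_{2,\varrho,T}$. The space $H^1_\varrho$ consists of the functions
lying in $\Lb_{2,\varrho}$ together with their gradients, and $H^{-1}_\varrho$
is its dual. We put $\LL=\partial_t+L_t$ and $Q_{\hat T}=[0,T)\times\R^d$. For
$u\in\WW_\varrho$ one can write $\LL u=f^0+\dv\bar f$ with
$f^0,\bar f\in\Lb_{2,\varrho}(Q_T)$.

In integrals along the path we omit the argument $(\theta,X_\theta)$. For a
process $Y$ and a finite set $\Pi=\{t_0<\dots<t_k\}$ with mesh $|\Pi|$ we use
the seminorm
\[
V_\Pi(Y)=\Big(\sum_i|Y_{t_{i+1}}-Y_{t_i}|^2\Big)^{1/2}.
\]
For an additive functional $A$ the increments are $A_{t_i,t_{i+1}}$. Constants
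$C$ may change from one occurrence to the next.

\section{Parabolic capacity}\label{sec2}

Put $a=\mathrm{Id}$ and $b=0$ for $-1\le t<0$. Let $X$ be the canonical process
on $C([-1,T],\R^d)$ and $\FF^r_t=\sigma(X_\theta:r\le\theta\le t)$. Let
$P_{s,x}$, $-1\le s<T$, be the Markov family whose transition density $p$ is
the fundamental solution for $L_t$ (see \cite{Ar,Str}). Filtrations are
augmented as usual when we speak of stochastic integrals.

As in \cite{K}, the capacity of a Borel set $B\subset Q_{\hat T}$ is
\[
\capa(B)=\int_{Q_{\hat T}}
P_{s,x}\big((t,X_t)\in B\text{ for some }t\in[s,T)\big)\,ds\,dx ,
\]
and ``q.e.'' means outside a Borel set of capacity zero. Note that
$\capa(\{s\}\times D)>0$ if $0<s<T$ and $D$ has positive Lebesgue measure. A
Borel function $u$ is \emph{quasi-continuous} if, for q.e.\ $(s,x)$, the path
$t\mapsto u(t,X_t)$ is $P_{s,x}$-a.s.\ continuous on $[s,T]$.

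The next lemma is a form of the classical fact that an excessive function which
is finite a.e.\ is finite off a polar set (see \cite[Chapter II]{BG}). It takes
the place of \cite[Proposition 3.3]{K}.

\begin{lemma}\label{transfer}
For $0\le r<T$ let $Z_r$ be an $\FF^r_T$-measurable variable with values in
$[0,\infty]$. Suppose that $Z_r$ is nonincreasing in $r$ and that
$E_{-1,0}Z_0<\infty$. Put $Z_{s+}=\sup_{r>s}Z_r$. Then $E_{s,x}Z_{s+}<\infty$
for q.e.\ $(s,x)\in Q_{\hat T}$.
\end{lemma}

\begin{proof}
By monotone convergence and the Markov property,
\[
h(s,x):=E_{s,x}Z_{s+}=\sup_{s<r<T}\int p(s,x,r,y)\,E_{r,y}Z_r\,dy .
\]
Since $p$ is continuous, Fatou's lemma shows that $h$ is lower semicontinuous.
Under $P_{-1,0}$, for each $t\in[0,T)$,
\[
h(t,X_t)=E_{-1,0}(Z_{t+}\mid\FF^{-1}_t)\le E_{-1,0}(Z_0\mid\FF^{-1}_t)
\quad\text{a.s.}
\]
By Doob's maximal inequality, $h(t,X_t)$ is a.s.\ bounded over rational $t$. By
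lower semicontinuity the same bound holds for all $t\in[0,T)$. Hence, for every
$s\in[0,T)$,
\[
\int p(-1,0,s,x)\,P_{s,x}\Big(\sup_{s\le t<T}h(t,X_t)=\infty\Big)\,dx=0 .
\]
As $p>0$, this gives $\capa(\{h=\infty\})=0$.
\end{proof}

\section{Divergence form diffusions and time reversal}\label{sec3}

In this section we fix $(s,x)\in[-1,T)\times\R^d$ and $r\in[0,T)$ with $r>s$.
We write $E=E_{s,x}$ and $q(t,y)=p(s,x,t,y)$.

\subsection{The forward and backward martingales}

The theorem is stated in terms of two martingales attached to $X$ (see
\cite{Le,R02} and the summary in \cite[Section 3]{K}). The first is a
continuous martingale additive functional $M$. Its increment $M_{t,t'}$ is
$\FF^t_{t'}$-measurable up to null sets,
$d\langle M^i,M^j\rangle=a_{ij}\,d\theta$, and $X-M$ has zero quadratic
variation.

The second, $\bar M$, depends on $(s,x)$. It is a continuous backward
martingale: as $t$ decreases, $\bar M_{t,T}$ is a martingale for the filtration
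$\FF^t_T$. It has the same covariation as $M$, and
\begin{equation}\label{LZ}
X_{t'}-X_t=\tfrac12(M_{t,t'}-\bar M_{t,t'})
+\int_t^{t'}\big(b-\tfrac12a\nabla\log q\big)\,d\theta,
\qquad s<t\le t'\le T.
\end{equation}
In particular $M+\bar M$ has zero quadratic variation on $[r,T]$. Integrals
against $\bar M$ are It\^o integrals in reversed time.

\subsection{Forward-backward integrals}

For $\bar f\in\Lb_{2,\varrho}(Q_T)$ and $r\le t\le t'\le T$ set
\begin{equation}\label{star}
\int_t^{t'}a^{-1}\bar f\,d^*X=
-\int_t^{t'}a^{-1}\bar f\cdot(dM+d\bar M)
-\int_t^{t'}\bar f\cdot\nabla\log q\,d\theta .
\end{equation}
For $t=s$ the last integral is understood as the limit of the integrals over
$[t,t']$ as $t\downarrow s$, if it exists. This is the integral of
\cite[Section 3.3]{K}. The factor $\frac12$ carried there by the last term is a
misprint, as one sees by taking expectations in the identity of Lemma
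\ref{reversal}, which is also stated there.

For $f^0,\bar f\in\Lb_{2,\varrho}(Q_T)$ write
\[
I_{t,t'}(f^0,\bar f)=\int_t^{t'}f^0\,d\theta+\int_t^{t'}a^{-1}\bar f\,d^*X .
\]
Let $r<r'\le T$ and let $\Pi\subset[r,r']$ be finite. Apply Doob's inequality
and orthogonality of increments to the two martingale terms of $I$, and bound
the other terms by their total variation. This gives
\begin{equation}\label{basic}
\begin{split}
E\sup_{r\le t\le r'}|I_{t,r'}|+EV_\Pi(I)
&\le C\Big(E\int_r^{r'}|\bar f|^2d\theta\Big)^{1/2}\\
&\quad+CE\int_r^{r'}\big(|f^0|+|\bar f|\,|\nabla\log q|\big)\,d\theta ,
\end{split}
\end{equation}
where $C$ depends only on $\lambda$. The same holds for $r=s$ whenever the
right side is finite. For $r>s$, Proposition \ref{kernel} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{away}
\Big(E\int_r^T|f|^2d\theta\Big)^{1/2}+E\int_r^T|f|\,|\nabla\log q|\,d\theta
\le C\|f\|_{2,\varrho,T},\qquad C=C(s,x,r),
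\end{equation}
because the second term equals $\int_r^T\!\int|f|\,|\nabla q|\,dy\,d\theta$. In
particular the integrals in \eqref{star} are well defined.

The following identity is known \cite{R05,St}. We include a direct proof by
integration by parts, in the spirit of \cite{HP}.

\begin{lemma}\label{reversal}
If $\bar f$ is smooth with compact support, then $P_{s,x}$-a.s.
\[
\int_t^{t'}\dv\bar f\,d\theta=\int_t^{t'}a^{-1}\bar f\,d^*X,
\qquad r\le t\le t'\le T .
\]
\end{lemma}

\begin{proof}
Put
\[
R_{t,t'}=\int_t^{t'}(\dv\bar f+\bar f\cdot\nabla\log q)\,d\theta
+\int_t^{t'}a^{-1}\bar f\cdot dM .
\]
Let $\varphi\in C_c^\infty(\R^d)$, and let $v$ solve $\LL v=0$,
$v(t')=\varphi$. By Proposition \ref{cauchy}(b), $v(\theta,X_\theta)$ is a
bounded martingale with differential $\nabla v\cdot dM$. Therefore
\begin{align*}
E\,\varphi(X_{t'})R_{t,t'}
&=\int_t^{t'}\!\!\int\big(vq\dv\bar f+v\bar f\cdot\nabla q
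+q\bar f\cdot\nabla v\big)\,dy\,d\theta\\
&=\int_t^{t'}\!\!\int\dv(vq\bar f)\,dy\,d\theta=0 .
\end{align*}
By the Markov property,
$E(R_{t,t'}\mid\FF^{t'}_T)=E(R_{t,t'}\mid X_{t'})=0$. So $R$ is a continuous
backward martingale.

Brackets of continuous martingales are limits in probability of sums of
products of increments, so they do not depend on the direction of time. Up to
processes of zero quadratic variation, $R$ equals $\int a^{-1}\bar f\cdot dM$
and $\bar M$ equals $-M$. Hence
$d\langle R\rangle=a^{-1}\bar f\cdot\bar f\,d\theta$ and
$d\langle R,\bar M\rangle=-\bar f\,d\theta$. The backward martingale
$R+\int a^{-1}\bar f\cdot d\bar M$ thus has bracket
$(1-2+1)\int a^{-1}\bar f\cdot\bar f\,d\theta=0$. It vanishes, and this is the
assertion.
\end{proof}

\section{Additive functionals and Dirichlet processes}\label{sec4}

\begin{definition}
A process is a \emph{Dirichlet process on $[r,T]$} under $P_{s,x}$ if it is the
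sum of a continuous square-integrable martingale and a continuous adapted
process $A$ such that $V_{\Pi_m}(A)\to0$ in probability for all partitions
$\Pi_m$ of $[r,T]$ with $|\Pi_m|\to0$. It is a Dirichlet process on $(s,T]$ if
it is one on $[r,T]$ for each $r\in(s,T)$.
\end{definition}

For $u\in\WW_\varrho$ put $M^u_{r,t}=\int_r^t\nabla u\cdot dM$.

\begin{theorem}\label{main}
Let $u\in\WW_\varrho$ and $\LL u=f^0+\dv\bar f$ with
$f^0,\bar f\in\Lb_{2,\varrho}(Q_T)$. There are a quasi-continuous version of
$u$, again written $u$, and an additive functional $A^u$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] For every $(s,x)\in Q_{\hat T}$, $X^u$ is a Dirichlet process on
$(s,T]$ under $P_{s,x}$. Almost surely, for $s<r\le t\le T$,
\begin{equation}\label{dec}
X^u_{r,t}=M^u_{r,t}+A^u_{r,t},\qquad
A^u_{r,t}=\int_r^tf^0\,d\theta+\int_r^ta^{-1}\bar f\,d^*X .
\end{equation}
\item[\rm(ii)] For q.e.\ $(s,x)$, \eqref{dec} also holds with $r=s$. Moreover
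$M^u_{s,\cdot}$ is a square-integrable martingale and $A^u_{s,\cdot}$ is
continuous on $[s,T]$.
\item[\rm(iii)] If $\LL u$ has a representation with
$f^0\in\Lb_{2,\varrho}(Q_T)$ and $\bar f\in\Lb_{\kappa,\varrho}(Q_T)$ for some
$2<\kappa<\infty$, then for q.e.\ $(s,x)$, $X^u$ is a Dirichlet process on
$[s,T]$ with decomposition \eqref{dec}.
\item[\rm(iv)] Every sequence of partitions of $[0,T]$ with mesh tending to
zero has a subsequence $\{\Pi_m\}$ such that, for q.e.\ $(s,x)$,
\[
V_{\{s\}\cup(\Pi_m\cap[s,T])}(A^u)\to0\quad P_{s,x}\text{-a.s.}
\]
Thus $X^u$ is a Dirichlet process on $[s,T]$ along these partitions.
\end{enumerate}
\end{theorem}

\begin{proof}
As in the construction of Fukushima's decomposition \cite{FOT}, we use a
rapidly convergent sequence. Choose smooth compactly supported
$f^0_n,\bar f_n,\varphi_n$ with
\[
\|f^0_n-f^0\|_{2,\varrho,T}+\|\bar f_n-\bar f\|_{2,\varrho,T}
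+\|\varphi_n-u(T)\|_{2,\varrho}\le2^{-n}.
\]
Put $g_n=f^0_n+\dv\bar f_n$ and $A^n_{r,t}=\int_r^tg_n\,d\theta$. Let $u_n$ be
the continuous solution of $\LL u_n=g_n$, $u_n(T)=\varphi_n$. By Proposition
\ref{cauchy}(a),
\begin{equation}\label{rate}
\sup_t\|u_n(t)-u(t)\|_{2,\varrho}+\|\nabla u_n-\nabla u\|_{2,\varrho,T}
\le C2^{-n}.
\end{equation}
Define $u=\lim u_n$ and $A^u_{r,t}=\lim A^n_{r,t}$ wherever finite limits
exist, and give them the value zero elsewhere. By \eqref{rate} this is a
version of $u$. The variable $A^u_{r,t}$ is $\FF^r_t$-measurable, and its
definition does not involve a starting point.

\medskip
(i) Fix $s,x,r$ as in Section \ref{sec3}. The case $s=-1$, $r=0$ is included.
Let $I=I(f^0,\bar f)$. By Lemma \ref{reversal}, $A^n=I(f^0_n,\bar f_n)$ on
$[r,T]$. So \eqref{basic} and \eqref{away} give, for every partition $\Pi$ of
$[r,T]$,
\begin{equation}\label{Aconv}
E_{s,x}\sup_{r\le t\le T}|A^n_{t,T}-I_{t,T}|+E_{s,x}V_\Pi(A^n-I)\le C2^{-n}.
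\end{equation}
By Proposition \ref{cauchy}(b),
$u_n(t,X_t)=\varphi_n(X_T)-M^{u_n}_{t,T}-A^n_{t,T}$. Put
$Y_t=u(T,X_T)-M^u_{t,T}-I_{t,T}$. Doob's inequality, \eqref{rate},
\eqref{Aconv} and the bound $q\le C\varrho^2$ yield
\begin{equation}\label{uconv}
E_{s,x}\sup_{r\le t\le T}|u_n(t,X_t)-Y_t|\le C2^{-n}.
\end{equation}
These errors are summable, so both sequences converge uniformly on $[r,T]$
almost surely. Thus $A^u=I$ and $u(t,X_t)=Y_t$ on $[r,T]$, which is
\eqref{dec}. The martingale $M^u_{r,\cdot}$ is square-integrable by
\eqref{away}. Finally, \eqref{Aconv} gives
$E_{s,x}V_\Pi(A^u)\le C2^{-n}+\|g_n\|_\infty(T|\Pi|)^{1/2}$ for all $n$. Hence
\begin{equation}\label{zero}
E_{s,x}V_\Pi(A^u)\to0\quad\text{as }|\Pi|\to0,\ \
\Pi\text{ a partition of }[r,T].
\end{equation}

\medskip
(ii) Put
\begin{align*}
Z_r&=\int_r^T\big(|f^0|^2+|\bar f|^2+|\nabla u|^2\big)\,d\theta\\
&\quad+\sum_n\sup_{r\le t\le T}
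\big(|u_{n+1}-u_n|(t,X_t)+|A^{n+1}_{t,T}-A^n_{t,T}|\big).
\end{align*}
By \eqref{away}, \eqref{Aconv} and \eqref{uconv} with $(s,x,r)=(-1,0,0)$, we
have $E_{-1,0}Z_0<\infty$. Also $Z_{s+}=Z_s$, since $u_n$ and $A^n$ are
continuous. Lemma \ref{transfer} shows that $E_{s,x}Z_s<\infty$ for q.e.\
$(s,x)$.

For such $(s,x)$, the processes $u_n(t,X_t)$ and $A^n_{t,T}$ converge uniformly
on $[s,T]$ almost surely. So $u$ is quasi-continuous, and $A^u$ is continuous
and additive on $[s,T]$. The stochastic integrals in \eqref{dec} and
\eqref{star} are square-integrable martingales up to time $s$, and $f^0$ is
integrable along the path. Let $r\downarrow s$ in \eqref{dec}. All the terms
except $\int_r^t\bar f\cdot\nabla\log q\,d\theta$ are now known to converge, so
this term converges too, and (ii) follows.

\medskip
(iv) By \eqref{zero} with $(s,x,r)=(-1,0,0)$, we can choose the subsequence so
that $\sum_mE_{-1,0}V_{\Pi_m}(A^u)<\infty$. Apply Lemma \ref{transfer} to
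\[
Z_r=\sum_mV_{\Pi_m\cap[r,T]}(A^u).
\]
For q.e.\ $(s,x)$ we get $\sum_mV_{\Pi_m\cap(s,T]}(A^u)<\infty$ almost surely,
so the terms tend to zero. Adding the point $s$ adds one increment, which tends
to zero by the continuity in (ii).

\medskip
(iii) We may use the given representation of $\LL u$ in the construction.
Indeed, by H\"older's inequality its field $\bar f$ lies in
$\Lb_{2,\varrho^2}(Q_T)$, so we may replace $\varrho$ by $\varrho^2$. The
versions of $u$ built from two representations agree a.e.\ and are continuous
along paths. They therefore give the same process on $(s,T]$ for every $(s,x)$,
and on $[s,T]$ for q.e.\ $(s,x)$.

Apply Lemma \ref{transfer} to $Z_r=\int_r^T|\bar f|^\kappa d\theta$, which is
allowed by Proposition \ref{kernel}. With H\"older's inequality it shows that,
for $0<\varepsilon<1-2/\kappa$ and q.e.\ $(s,x)$,
\begin{equation}\label{gain}
E_{s,x}\int_s^T(\theta-s)^{-\varepsilon}|\bar f|^2\,d\theta<\infty .
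\end{equation}
Fix $(s,x)$ satisfying \eqref{gain} and $E_{s,x}Z_s<\infty$, with $Z$ as in
(ii). By Lemma \ref{fisher} and the Cauchy--Schwarz inequality,
$E_{s,x}\int_s^T|\bar f|\,|\nabla\log q|\,d\theta<\infty$. So the right side of
\eqref{basic} for the interval $[s,r']$ is finite, and it tends to zero as
$r'\downarrow s$. Call it $\omega(r')$.

Let $s<r<r'<T$. Split a partition $\Pi$ of $[s,T]$ with $|\Pi|<r'-r$ at its
first point $\ge r$. Using \eqref{basic} for the left part and \eqref{zero} for
the right part, we get $\limsup_{|\Pi|\to0}E_{s,x}V_\Pi(A^u)\le\omega(r')$. Now
let $r'\downarrow s$.
\end{proof}

\begin{remark}
If $\partial_tu=g^0+\dv\bar g$ with $g^0\in\Lb_{2,\varrho}(Q_T)$, one can take
$\bar f=\bar g+\frac12a\nabla u$. So (iii) applies when $\bar g$ and $\nabla u$
belong to $\Lb_{\kappa,\varrho}(Q_T)$. We do not decide here whether the
condition on $\bar g$ alone is enough.
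\end{remark}

\section{A counterexample}\label{sec5}

The example transfers the infinite $2$-variation of Brownian motion to a
lacunary series. A similar failure at the exponent $2$ was found by Jones and
Wang \cite{JW} for the Fej\'er and Poisson kernels.

\begin{proposition}\label{counter}
Let $d=1$, $a=1$, $b=0$ and $0<s<T$. There exist $u\in\WW_\varrho$ with
$\partial_tu=\partial_x\bar g$, $\bar g\in\Lb_2(0,T;\Lb_\infty(\R))$, and
partitions $\Pi_m\ni s$ of $[0,T]$ with $|\Pi_m|\to0$, with the following
property. For a.e.\ $x$, the variables $V_{\Pi_m\cap[s,T]}(X^u)$ are not
bounded in $P_{s,x}$-probability.
\end{proposition}

This $u$ satisfies \eqref{printed} for every $\kappa$, because
$\Lb_\infty\subset\Lb_{\kappa',\varrho}$ for all $\kappa'\ge1$. The quadratic
sums of a Dirichlet process are bounded in probability, and the set of bad
points $(s,x)$ has positive capacity. Hence \cite[Theorem 4.3(iii)]{K} is false
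as printed, and the passage to a subsequence in (iv) is necessary. Changing the
version does not help. The function $u$ below is continuous for $t>s$, so any
version that is continuous along paths gives the same process on $(s,T]$.

\begin{proof}
Let $W$ be an auxiliary Brownian motion. By L\'evy's theorem (see
\cite{Lev,Ta}), the supremum of $V_G(W)$ over finite subsets $G$ of any given
interval is a.s.\ infinite. By continuity there are finite sets
$F_j\subset[1-2^{-j},1-2^{-j-1})$, $j\ge1$, such that
$\max_{G\subset F_j}V_G(W)\ge j$ with probability at least $1-2^{-j}$.
Enumerate $\bigcup_jF_j$ as $\tau_1<\tau_2<\cdots$. Put $\tau_0=0$ and
$N_j=\{n:\tau_n\in F_j\}$.

Let $\xi_k,\eta_k$, $k\ge1$, be independent centred Gaussian variables with
variance $\tau_k-\tau_{k-1}$. Put $\nu_k=2^{k^2}$ and
\[
\psi_k(x)=\xi_k\cos\nu_kx+\eta_k\sin\nu_kx,\qquad
S_n=\sum_{k\le n}\psi_k,\qquad c_k=(\xi_k^2+\eta_k^2)^{1/2}.
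\]
For each $x$ the sequence $(S_n(x))$ has the law of $(W_{\tau_n})$, and
$\sum c_k^2$ has mean $2$. By the Borel--Cantelli lemma and Fubini's theorem,
we can fix a realization such that $\sum c_k^2<\infty$ and, for a.e.\ $x$,
\begin{equation}\label{bad}
\max_{G\subset N_j}V_G(S_\cdot(x))\ge j\quad\text{for all large }j .
\end{equation}

Define
\[
u(t,x)=\sum_ke^{-\nu_k^2|t-s|/2}\,\psi_k(x),\qquad t\ne s .
\]
We have $|\psi_k|\le c_k$, $|\psi_k'|\le c_k\nu_k$ and
\[
\int_\R\Big(\sum_kc_k\nu_ke^{-\nu_k^2|t-s|/2}\Big)^2dt
=\sum_{j,k}\frac{4c_jc_k\nu_j\nu_k}{\nu_j^2+\nu_k^2}
\le4\sum_{j,k}c_jc_k2^{-|j-k|}<\infty .
\]
So the series for $u$ and $\partial_xu$ converge in $\Lb_2(0,T;\Lb_\infty)$.
Termwise differentiation gives $\partial_tu=\partial_x\bar g$ with
$\bar g=\frac12\sgn(t-s)\,\partial_xu$. In particular $u\in\WW_\varrho$.

Put $\delta_n=(\nu_n\nu_{n+1})^{-1}$. For $n$ so large that $s+\delta_n<T$, let
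$e_n=u(s+\delta_n,X_{s+\delta_n})-S_n(x)$. Since
$\nu_n^2\delta_n=2^{-2n-1}$ and $\nu_{n+1}^2\delta_n=2^{2n+1}$,
\[
E_{s,x}|e_n|\le\sum_{k\le n}c_k\big(\nu_k\delta_n^{1/2}+\nu_k^2\delta_n\big)
+\sum_{k>n}c_ke^{-\nu_k^2\delta_n/2}\le C2^{-n}.
\]
Hence $\sum|e_n|<\infty$ almost surely.

For large $j$ and each nonempty $G\subset N_j$, choose a partition
$\Pi_G\ni s$ of $[0,T]$ with mesh at most $\delta_{\min N_j}$ whose points in
$(s,s+\delta_{\min G}]$ are exactly $s+\delta_n$, $n\in G$. List these
partitions in order of increasing $j$. There are finitely many for each $j$, so
the mesh tends to zero. Moreover,
\[
V_{\Pi_G\cap[s,T]}(X^u)\ge V_G(S_\cdot(x))-2\sum_n|e_n| .
\]
If $x$ satisfies \eqref{bad}, the right side tends to infinity a.s.\ along a
deterministic subsequence depending on $x$.
\end{proof}

\section{Appendix}\label{sec6}

The first two propositions are standard. We write $q=p(s,x,\cdot,\cdot)$.

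\begin{proposition}\label{kernel}
The density $p$ is positive and continuous for $s<t$, and
\[
p(s,x,t,y)\le C(t-s)^{-d/2}\exp\Big(-\frac{|y-x|^2}{C(t-s)}\Big).
\]
The function $q$ is a weak solution of
$\partial_tq=\dv(\frac12a\nabla q-bq)$ for $t>s$. Consequently, for $r>s$ and
$k\ge1$, the function $q/\varrho^k$ is bounded and $\nabla q/\varrho$ is
square-integrable on $[r,T]\times\R^d$.
\end{proposition}

The first two sentences are proved in \cite{Ar}. The last follows from the
Gaussian bound and Caccioppoli's inequality on the cylinders
$[r,T]\times B(z,1)$.

\begin{proposition}\label{cauchy}
{\rm(a)} For $\varphi\in\Lb_{2,\varrho}(\R^d)$ and
$f^0,\bar f\in\Lb_{2,\varrho}(Q_T)$, the problem $\LL v=f^0+\dv\bar f$,
$v(T)=\varphi$, has a unique solution
$v\in\WW_\varrho\subset C([0,T];\Lb_{2,\varrho})$, and
\[
\sup_t\|v(t)\|_{2,\varrho}+\|\nabla v\|_{2,\varrho,T}
\le C\big(\|\varphi\|_{2,\varrho}+\|f^0\|_{2,\varrho,T}
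+\|\bar f\|_{2,\varrho,T}\big).
\]
{\rm(b)} If $\LL v=g$ and $v(T)=\varphi$ with $g,\varphi$ smooth and compactly
supported, then $v$ has a bounded continuous version on $Q_T$. For $s,x,r$ as
in Section \ref{sec3}, $P_{s,x}$-a.s.,
\[
v(t,X_t)-v(r,X_r)=\int_r^t\nabla v\cdot dM+\int_r^tg\,d\theta,
\qquad r\le t\le T .
\]
Both parts hold with any earlier terminal time in place of $T$.
\end{proposition}

For (a) and the continuity in (b) see \cite{LSU,LM}. The formula in (b) is the
stochastic representation of \cite{R03} in the case of smooth data; a bounded
drift is added by Girsanov's theorem.

The last estimate is used only in Theorem \ref{main}(iii). It is known (see
\cite{R01} and \cite[Section 7]{K}). We prove it by Moser's device of testing
the equation with a power of the solution.

\begin{lemma}\label{fisher}
For every $(s,x)$ and $\varepsilon>0$,
\[
E_{s,x}\int_s^T(\theta-s)^\varepsilon|\nabla\log q|^2\,d\theta<\infty .
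\]
\end{lemma}

\begin{proof}
For $\delta>0$ put $\Psi(z)=\sqrt{z+\delta}-\sqrt\delta$, so that
$0\le\Psi(z)\le\sqrt z$. Test the equation for $q$ with $\Psi'(q)-\Psi'(0)$,
which lies in $\Lb_2(r,T;H^1)$ for $r>s$. Since $\int q\,dy=1$, we obtain
\begin{align*}
\frac d{dt}\int\Psi(q)\,dy
&=\frac14\int(q+\delta)^{-3/2}
\big(\tfrac12a\nabla q-bq\big)\cdot\nabla q\,dy\\
&\ge\frac\lambda{16}\int(q+\delta)^{-3/2}|\nabla q|^2dy-C\int\sqrt q\,dy .
\end{align*}
On the time interval $J=[s+h/2,s+h]$ the Gaussian bound gives
$\int\sqrt q\,dy\le Ch^{d/4}$ and $\sqrt q\le Ch^{-d/4}$. Integrate over $J$
and let $\delta\to0$. This gives
$\int_J\int q^{-3/2}|\nabla q|^2\,dy\,d\theta\le Ch^{d/4}$, and therefore
\[
E_{s,x}\int_J|\nabla\log q|^2d\theta
=\int_J\int\frac{|\nabla q|^2}q\,dy\,d\theta\le C .
\]
Multiply by $h^\varepsilon$ and sum over $h=2^{-k}(T-s)$, $k\ge0$.
\end{proof}

\begin{thebibliography}{99}

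\bibitem{Ar} D.G. Aronson, Non-negative solutions of linear parabolic
equations, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

\bibitem{BG} R.M. Blumenthal, R.K. Getoor, Markov Processes and Potential
Theory, Academic Press, 1968.

\bibitem{DMS} K. Dupoiron, P. Mathieu, J. San Mart\'{\i}n, Formule d'It\^o pour
des diffusions uniform\'ement elliptiques, et processus de Dirichlet, Potential
Anal. 21 (2004), 7--33.

\bibitem{Fo} H. F\"ollmer, Dirichlet processes, Lecture Notes in Math. 851
(1981), 476--478.

\bibitem{FP} H. F\"ollmer, P. Protter, On It\^o's formula for multidimensional
Brownian motion, Probab. Theory Related Fields 116 (2000), 1--20.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric
Markov Processes, de Gruyter, 1994.

\bibitem{HP} U.G. Haussmann, E. Pardoux, Time reversal of diffusions, Ann.
Probab. 14 (1986), 1188--1205.

\bibitem{JW} R.L. Jones, G. Wang, Variation inequalities for the Fej\'er and
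Poisson kernels, Trans. Amer. Math. Soc. 356 (2004), 4493--4518.

\bibitem{K} T. Klimsiak, On time-dependent functionals of diffusions
corresponding to divergence form operators, arXiv:1003.5484.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, Linear and
Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{Le} A. Lejay, Stochastic differential equations driven by processes
generated by divergence form operators I: a Wong--Zakai theorem, ESAIM Probab.
Stat. 10 (2006), 356--379.

\bibitem{Lev} P. L\'evy, Le mouvement brownien plan, Amer. J. Math. 62 (1940),
487--550.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems
and Applications I, Springer, 1972.

\bibitem{LZ88} T.J. Lyons, W.A. Zheng, A crossing estimate for the canonical
process on a Dirichlet space and a tightness result, Ast\'erisque 157--158
(1988), 249--271.

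\bibitem{LZ90} T.J. Lyons, W.A. Zheng, Diffusion processes with non-smooth
diffusion coefficients and their density functions, Proc. Roy. Soc. Edinburgh
Sect. A 115 (1990), 231--242.

\bibitem{Os} Y. Oshima, Semi-Dirichlet Forms and Markov Processes, de Gruyter,
2013.

\bibitem{Pi} M. Pierre, Parabolic capacity and Sobolev spaces, SIAM J. Math.
Anal. 14 (1983), 522--533.

\bibitem{R01} A. Rozkosz, On Dirichlet processes associated with second order
divergence form operators, Potential Anal. 14 (2001), 123--148.

\bibitem{R02} A. Rozkosz, Time-inhomogeneous diffusions corresponding to
symmetric divergence form operators, Probab. Math. Statist. 22 (2002),
231--252.

\bibitem{R03} A. Rozkosz, Backward SDEs and Cauchy problem for semilinear
equations in divergence form, Probab. Theory Related Fields 125 (2003),
393--407.

\bibitem{R05} A. Rozkosz, On the Feynman--Kac representation for solutions of
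the Cauchy problem for parabolic equations in divergence form, Stochastics 77
(2005), 297--313.

\bibitem{St} I.L. Stoica, A probabilistic interpretation of the divergence and
BSDE's, Stochastic Process. Appl. 103 (2003), 31--55.

\bibitem{Str} D.W. Stroock, Diffusion semigroups corresponding to uniformly
elliptic divergence form operators, Lecture Notes in Math. 1321 (1988),
316--347.

\bibitem{Ta} S.J. Taylor, Exact asymptotic estimates of Brownian path
variation, Duke Math. J. 39 (1972), 219--241.

\end{thebibliography}

\end{document}
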